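\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\an}{{\operatorname{an}}}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage{hyperref}

\begin{document}

\title{Embedding Berkovich spaces by counting transcendence degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a $d$-dimensional quasi-projective scheme over a complete
nonarchimedean field with a countable dense subset.
Hrushovski, Loeser, and Poonen showed that the Berkovich space $V^{\an}$
embeds in $\R^{2d+1}$.
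We give a short proof from the definition of $V^{\an}$,
using only a count of transcendence degrees and the theorems of
Tychonoff and Baire.
The embedding is a generic linear combination of
normalized absolute values of polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

Throughout, the absolute value of a \defi{valued field} is
real-valued and nonarchimedean, and it may be trivial.
For a valued field $L$, write $\Q(|L|)$ for the subfield of $\R$
generated by the numbers $|a|$ with $a \in L$.
To a scheme $V$ of finite type over a complete valued field $K$,
Berkovich \cite[\S3.4]{Ber90} attaches a topological space $V^{\an}$,
whose points are absolute values on the residue fields of $V$.
By an \defi{embedding} of topological spaces we mean
a homeomorphism onto a subspace.

The purpose of this note is to give an elementary proof of the following
theorem of E.~Hrushovski, F.~Loeser, and B.~Poonen \cite[Theorem~1.1]{HLP}.

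\begin{theorem}
\label{T:main}
Suppose that the complete valued field $K$ contains a countable dense subset.
Then for every $d$-dimensional quasi-projective $K$-scheme $V$,
there is an embedding $V^{\an} \to \R^{2d+1}$.
\end{theorem}

\begin{remark}
\label{R:other proofs}
The proof in \cite{HLP} uses the model-theoretic work of
Hrushovski and Loeser \cite{HL} to write $V^{\an}$, for projective $V$,
as an inverse limit of finite simplicial complexes.
It descends to a countable subfield of $K$ to make the index set countable,
and then embeds the limit by successive piecewise linear approximations.
As noted in \cite{HLP}, other limit descriptions exist,
such as S.~Payne's by tropicalizations \cite{Payne}.
One can also check that $V^{\an}$ is metrizable,
quote Berkovich's bound on its covering dimension
\cite[Proposition~1.2.18]{Ber93},
and then quote the Menger--N\"obeling embedding theorem
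\cite[Theorem~V.2]{HW}.
Each of these routes combines a theorem on the structure or dimension
of $V^{\an}$ with an embedding theorem proved by polyhedral approximation.
The proof below needs neither ingredient.
\end{remark}

Here is the idea.
The field $k=\Q(|K|)$ is countable.
At any one point $x$ of $V^{\an}$, the absolute values of all functions
are real numbers that generate a field of transcendence degree
at most $d$ over $k$.
Two points $x$ and $y$ thus account for transcendence degree at most $2d$.
Now form a finite sum $F=\sum g_i v_i$, where the $g_i$ are absolute values
of functions and the $v_i \in \R^{2d+1}$ have
algebraically independent coordinates over $k$.
If $F(x)=F(y)$ but $g_j(x) \ne g_j(y)$, then we can solve for the
$2d+1$ coordinates of $v_j$, and this is one more than
$x$ and $y$ can account for.
Baire's theorem takes us from finite sums to infinite ones.

Section~\ref{S:generic} turns this argument into an embedding criterion
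for compact spaces.
Section~\ref{S:values} proves the bound on transcendence degree,
and Section~\ref{S:Berkovich} deduces Theorem~\ref{T:main}.
Section~\ref{S:separated} is a supplement:
the same criterion applies to every separated scheme of finite type,
and gives an embedding with closed image.

\section{Generic linear combinations}\label{S:generic}

\begin{lemma}
\label{L:generic}
Let $k$ be a subfield of $\R$.
Let $v_1,\ldots,v_n \in \R^m$ be vectors whose $mn$ coordinates
are algebraically independent over $k$.
If $t_1,\ldots,t_n \in \R$ are not all zero and
$\trdeg_k k(t_1,\ldots,t_n) < m$, then $\sum t_i v_i \ne 0$.
\end{lemma}

\begin{proof}
Suppose that $\sum t_i v_i=0$ and $t_j \ne 0$.
Let $k'$ be the field generated over $k$ by the coordinates of the $v_i$
with $i \ne j$.
The $m$ coordinates of $v_j = -\sum_{i \ne j} (t_i/t_j) v_i$
are algebraically independent over $k'$,
yet they lie in $k'(t_1,\ldots,t_n)$,
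which has transcendence degree less than $m$ over $k'$.
This is impossible.
\end{proof}

\begin{proposition}
\label{P:criterion}
Let $X$ be a compact space, and let $k$ be a countable subfield of $\R$.
Let $g_1,g_2,\ldots \colon X \to \R$ be continuous functions such that
\begin{enumerate}[\upshape (i)]
\item\label{I:separate}
the $g_i$ separate the points of $X$, and
\item\label{I:trdeg}
$\trdeg_k k(g_1(x),g_2(x),\ldots) \le d$ for each $x \in X$.
\end{enumerate}
Then there are vectors $v_i \in \R^{2d+1}$ such that $\sum g_i v_i$
converges uniformly to an embedding $X \to \R^{2d+1}$.
\end{proposition}

\begin{proof}
Scale each $g_i$ by a positive rational number so that $|g_i| \le 1$.
Let $B$ be the Banach space of sequences $v=(v_i)$ in $\R^{2d+1}$
with $\|v\|_1 := \sum \|v_i\| < \infty$.
For $v \in B$, the series $F_v := \sum g_i v_i$ converges uniformly,
so $F_v$ is continuous.
Also, $\|F_v(x)-F_w(x)\| \le \|v-w\|_1$ for all $v,w \in B$ and $x \in X$.
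For integers $j,r \ge 1$, put
\begin{align*}
 C_{jr} &:= \{ (x,y) \in X \times X : |g_j(x)-g_j(y)| \ge 1/r \}, \\
 U_{jr} &:= \{ v \in B : F_v(x) \ne F_v(y)
            \text{ for all } (x,y) \in C_{jr} \}.
\end{align*}

\emph{The set $U_{jr}$ is open.}
Let $v \in U_{jr}$.
Since $C_{jr}$ is compact, there is an $\epsilon>0$ such that
$\|F_v(x)-F_v(y)\| \ge \epsilon$ on $C_{jr}$.
Then $U_{jr}$ contains every $w$ with $\|v-w\|_1 < \epsilon/2$.

\emph{The set $U_{jr}$ is dense.}
Any element of $B$ can be approximated by sequences
$v=(v_1,\ldots,v_n,0,0,\ldots)$ such that $n \ge j$ and the coordinates of
$v_1,\ldots,v_n$ are algebraically independent over $k$:
truncate, and then perturb the coordinates one at a time,
avoiding the countably many real numbers that are algebraic over
the field generated by $k$ and the earlier coordinates.
Every such $v$ lies in $U_{jr}$.
Indeed, let $(x,y) \in C_{jr}$, and put $t_i := g_i(x)-g_i(y)$.
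Then $t_j \ne 0$, and $\trdeg_k k(t_1,\ldots,t_n) \le 2d$
by \eqref{I:trdeg} applied to $x$ and to $y$.
So $F_v(x)-F_v(y) = \sum_{i=1}^n t_i v_i \ne 0$ by Lemma~\ref{L:generic}.

By the Baire category theorem, some $v$ belongs to all the $U_{jr}$.
By \eqref{I:separate}, each pair of distinct points of $X$
belongs to some $C_{jr}$, so $F_v$ is injective.
Since $X$ is compact, $F_v$ is an embedding.
\end{proof}

\begin{remark}
\label{R:history}
Both devices used here are classical.
The use of algebraically independent coordinates to achieve general position
is due to J.~H.~Roberts \cite{Roberts},
and was developed by H.~Berkowitz and P.~Roy \cite{BR}
and by S.~Bogatyi and V.~Valov \cite{BV}.
In particular, the step of solving for one vector and then counting
appears in \cite[Section~2]{BV}, where the coefficients are
barycentric coordinates.
The category argument follows W.~Hurewicz's proof of the
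Menger--N\"obeling theorem (see \cite[Theorem~V.2]{HW});
R.~Ma\~n\'e \cite{Mane} used such an argument for linear maps.
What we add is the observation that the count requires no simplices,
only the pointwise condition~\eqref{I:trdeg},
and that Berkovich spaces come with functions satisfying it.
\end{remark}

\section{Fields generated by absolute values}\label{S:values}

\begin{lemma}
\label{L:values}
If $L/K$ is an extension of valued fields of transcendence degree
at most $d$, then $\Q(|L|)$ has transcendence degree at most $d$
over $\Q(|K|)$.
\end{lemma}

\begin{proof}
Any generating set of a field extension contains a transcendence basis,
so it suffices to show that $|b_0|,\ldots,|b_d|$ are algebraically dependent
over $\Q(|K|)$ whenever $b_0,\ldots,b_d \in L^\times$.
By hypothesis, there is a relation $\sum c_\alpha b^\alpha = 0$,
where $\alpha$ runs over a nonempty finite set of multi-indices
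and $c_\alpha \in K^\times$.
By the ultrametric inequality, the largest absolute value of a term
is attained at least twice,
say $|c_\alpha b^\alpha| = |c_\beta b^\beta|$ with $\alpha \ne \beta$.
So the nonzero polynomial $|c_\alpha| T^\alpha - |c_\beta| T^\beta$
over $\Q(|K|)$ vanishes at $(|b_0|,\ldots,|b_d|)$.
\end{proof}

\begin{remark}
Lemma~\ref{L:values} is a weak form of Abhyankar's inequality \cite{Abh},
and the argument is the standard one.
\end{remark}

\section{Berkovich spaces of quasi-projective schemes}\label{S:Berkovich}

Let $V$ be a scheme of finite type over a complete valued field $K$.
A point $x$ of $V^{\an}$ is a point of $V$ together with
an absolute value $|\;|_x$ on its residue field
that extends the absolute value of $K$.
Write $\kappa(x)$ for this valued field; we do not complete it,
so $\trdeg_K \kappa(x) \le \dim V$.
The topology of $V^{\an}$ is the coarsest one such that,
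for each open $U \subseteq V$ and each $f \in \OO(U)$,
the subset $U^{\an}$ is open and the function
$|f| \colon x \mapsto |f|_x$ is continuous on it.
In particular, $U^{\an}$ is a subspace of $V^{\an}$.
If $U$ is affine, then $U^{\an}$ is the space of multiplicative seminorms
on $\OO(U)$ extending the absolute value of $K$,
with the topology of pointwise convergence.

Suppose that $U$ is affine and that $z_1,\ldots,z_N$ generate
the $K$-algebra $\OO(U)$.
For $r>0$, the set
\begin{equation}
\label{E:polydisk}
 \{ x \in U^{\an} : |z_i|_x \le r \text{ for all } i \}
\end{equation}
is compact by Tychonoff's theorem:
each $|f|$ is bounded on it, and the conditions defining it are closed,
so it is a closed subset of a product of compact intervals
indexed by $\OO(U)$.

Now let $V$ be a closed subscheme of
$\PP^N_K = \operatorname{Proj} K[T_0,\ldots,T_N]$,
and let $V_j$ be the affine open subscheme of $V$ where $T_j \ne 0$.
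Then $V^{\an}$ is compact, since it is the union of the $N+1$ compact sets
$\{x \in V_j^{\an} : |T_i/T_j|_x \le 1 \text{ for all } i\}$.
For a form $f \in K[T_0,\ldots,T_N]$ of degree $e$,
and a point $x \in V^{\an}$ with homogeneous coordinates
$a_0,\ldots,a_N \in \kappa(x)$, define
\[
 g_f(x) := \frac{|f(a_0,\ldots,a_N)|_x}{\max_i |a_i|_x^e}
 \;\in\; \Q(|\kappa(x)|).
\]
This is unchanged by scaling the $a_i$.
The function $g_f$ is continuous,
since on $V_j^{\an}$ it equals $|f/T_j^e| / \max_i |T_i/T_j|^e$.

\begin{lemma}
\label{L:separate}
Let $V$ be a closed subscheme of $\PP^N_K$,
and let $D$ be a dense subset of $K$.
The functions $g_f$, for forms $f$ with all coefficients in $D$,
separate the points of $V^{\an}$.
\end{lemma}

\begin{proof}
Suppose that all these functions agree at $x$ and $y$.
If $f$ and $f'$ are forms of the same degree,
then $|g_f-g_{f'}| \le g_{f-f'}$, which is at most
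the largest absolute value of a coefficient of $f-f'$.
Since $D$ is dense, it follows that $g_f(x)=g_f(y)$
for every form $f$ over $K$.
Choose $j$ such that $g_{T_j}(x)=1$.
Then $g_{T_j}(y)=1$ too, so $x,y \in V_j^{\an}$, and
\[
 |f/T_j^e|_x = g_f(x) = g_f(y) = |f/T_j^e|_y
\]
for every $e$ and every form $f$ of degree $e$.
Each element of $\OO(V_j)$ is such an $f/T_j^e$, so $x=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The scheme $V$ is open in its closure in some $\PP^N_K$,
and this closure also has dimension $d$.
So we may assume that $V$ is closed in $\PP^N_K$;
then $V^{\an}$ is compact.

Let $D$ be a countable dense subset of $K$.
For each $a \in K^\times$ there is a $b \in D$ with $|a-b|<|a|$,
and then $|a|=|b|$.
Hence $k := \Q(|K|)$ is countable.
Apply Proposition~\ref{P:criterion} to $X=V^{\an}$ and
the countably many functions $g_f$ of Lemma~\ref{L:separate}.
That lemma gives \eqref{I:separate}.
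Since $g_f(x) \in \Q(|\kappa(x)|)$,
Lemma~\ref{L:values} with $L=\kappa(x)$ gives \eqref{I:trdeg}.
\end{proof}

\section{Separated schemes}\label{S:separated}

Projective space served only to supply a compact space and functions on it.
The one-point compactification can play the same role.

\begin{theorem}
\label{T:separated}
Let $K$ be as in Theorem~\ref{T:main}, and let $V$ be a
separated $K$-scheme of finite type and of dimension $d$.
Then there is an embedding $V^{\an} \to \R^{2d+1}$ with closed image.
\end{theorem}

\begin{proof}
Since $V$ is separated, $V^{\an}$ is Hausdorff
\cite[Theorem~3.4.8(i)]{Ber90}.
It is locally compact because the sets \eqref{E:polydisk} are compact.
Let $X = V^{\an} \cup \{\infty\}$ be its one-point compactification,
in which $\infty$ is isolated if $V^{\an}$ is already compact.
Take $D$ and $k$ as above, with $0,1 \in D$.

Cover $V$ by finitely many affine open subschemes $U$.
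For each $U$, choose generators $z_1,\ldots,z_N$ of $\OO(U)$ with $N \ge 1$,
and put $\rho := \max_i |z_i|$.
For each integer $r \ge 1$ and each polynomial $f$ in the $z_i$
with coefficients in $D$, the function
\[
 h_{U,r,f} := \max(r-\rho,0) \cdot |f|
\]
on $U^{\an}$ has compact support,
so its extension by zero is continuous on $X$.
These countably many functions satisfy
condition~\eqref{I:trdeg} of Proposition~\ref{P:criterion},
by Lemma~\ref{L:values}.

To check \eqref{I:separate}, suppose that they all agree
at $x \in V^{\an}$ and $y \in X$.
Choose $U$ with $x \in U^{\an}$, and choose $r>\rho(x)$.
Taking $f=1$ shows that $y \in U^{\an}$ and $\rho(y)=\rho(x)$.
Hence $|f|_x=|f|_y$ for all $f$ with coefficients in $D$.
Approximating coefficients extends this to all $f \in \OO(U)$, so $x=y$.

Proposition~\ref{P:criterion} now embeds $X$ in $\R^{2d+1}$,
and hence as a closed subset of the sphere $S^{2d+1}$.
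Deleting the image of $\infty$ from the sphere leaves a copy of $\R^{2d+1}$
in which $V^{\an}$ is closed.
\end{proof}

\end{document}
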